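\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathscr{R}}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{An elementary proof of the semisimplicity criterion for cyclotomic quiver Hecke algebras of type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Speyer's semisimplicity criterion for the cyclotomic quiver Hecke algebras of types $C^{(1)}_\ell$ and $C_\infty$, over an arbitrary field.
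It uses only the defining relations and the basis theorem for the (non-cyclotomic) quiver Hecke algebras.
\end{abstract}

\section{Introduction}

To each symmetrisable Cartan datum, Khovanov and Lauda~\cite{kl1,kl2} and Rouquier~\cite{rouq} attached a family of \emph{quiver Hecke algebras} $\R_n$.
A dominant weight $\La$ determines finite-dimensional quotients $\R^\La_n$, and by a theorem of Kang and Kashiwara~\cite{kk} these categorify the irreducible module of highest weight $\La$.
In types $C^{(1)}_\ell$ and $C_\infty$, Speyer~\cite{speyer} determined when $\R^\La_n$ is semisimple.

We know of three proofs of this criterion.
Speyer's, which follows Mathas's treatment of type $A$~\cite[\S2.4]{mathas} in one direction, builds matrix units indexed by standard tableaux.
It relies on the Specht modules of Ariki, Park and Speyer~\cite{aps} and on their dimension formula, a consequence of the categorification theorem.
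Shi~\cite{shi} recovered the criterion, under a restriction on the characteristic, from the Schur elements of cyclotomic Hecke--Clifford superalgebras.
Most recently, Li and Shi~\cite{ls} treated several types at once.
They use a Frobenius form, obtained from the biadjointness of induction and restriction, to show that a non-zero summand $\R^\La_\beta$ is semisimple exactly when it has defect zero.
They then locate the non-zero summands by a dimension formula, and compute defects by cutting multipartitions into hooks.

The purpose of this note is to prove the criterion with no prior knowledge of the cyclotomic quotient.
We need no categorification, dimension formula, Frobenius form, Specht modules or tableaux.
The notation in the statement is explained in Section~\ref{sec:background}.

\begin{thm}[Main Theorem, {\cite[Theorem~1.1]{speyer}}]\label{main}
Let $\La=\La_{\overline{\kappa_1}}+\dots+\La_{\overline{\kappa_l}}$ and $n\geq1$.
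For $\R^\La_n$ to be semisimple over a field $\F$, it is necessary and sufficient that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\langle\La,\alpha^\vee_{i,n}\rangle\leq1$ for every $i\in I$, and
\item $\frac{n-1}2\leq\overline{\kappa_j}\leq\ell-\frac{n-1}2$ for $j=1,\dots,l$.
\end{enumerate}
\end{thm}

For sufficiency we use the defect, as Li and Shi do, and we show by induction that the generators $x_r$ vanish, as Mathas and Speyer do.
The simplification is that an \emph{upper} bound on the defect is enough to drive this induction.
The bound holds for all elements of the positive root cone of height at most $n$, by the triangle inequality, so we never need to know in advance which idempotents are non-zero.
For necessity we exhibit modules that are not semisimple.
In the degenerate cases these are the two-dimensional modules of~\cite[\S3.2]{speyer}.
In the other cases we replace the Specht modules used there by modules induced from one-dimensional ones.

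\section{Background}\label{sec:background}

All algebras are defined over a field $\F$, of any characteristic, and act on the left.

\subsection{The quiver Hecke algebras}

Fix $\ell\in\{2,3,\dots\}\cup\{\infty\}$.
Let $I=\{0,1,\dots,\ell\}$, read as $\Z_{\geq0}$ when $\ell=\infty$.
We call $0$, and $\ell$ if it is finite, the \emph{ends} of $I$.
Put $d_i=2$ if $i$ is an end and $d_i=1$ otherwise.
Two elements $i,j\in I$ are \emph{neighbours} if $|i-j|=1$, and are \emph{distant} if $|i-j|>1$.
The simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$ and fundamental weights $\La_i$ of type $C^{(1)}_\ell$ or $C_\infty$ satisfy $\langle\La_j,\alpha_i^\vee\rangle=\delta_{ij}$ and
\[
a_{ij}:=\langle\alpha_j,\alpha_i^\vee\rangle=
\begin{cases}
2&\text{if }i=j,\\
-d_j&\text{if $i$ and $j$ are neighbours},\\
0&\text{if $i$ and $j$ are distant}.
\end{cases}
\]
The invariant symmetric form is normalised by $(\lambda,\alpha_i)=d_i\langle\lambda,\alpha_i^\vee\rangle$.
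Let $\mathsf Q^+=\bigoplus_i\Z_{\geq0}\alpha_i$; the \emph{height} of $\sum_ib_i\alpha_i$ is $\sum_ib_i$.
We write $\alpha^\vee_{i,n}=\alpha_i^\vee+\dots+\alpha^\vee_{i+n-1}$, reducing subscripts modulo $\ell+1$ when $\ell<\infty$.

For $c\in\Z$, let $\overline c\in I$ be the distance from $c$ to $2\ell\Z$, or $|c|$ when $\ell=\infty$.
We fix $l\geq1$ and integers $\kappa_1,\dots,\kappa_l$, and let $k_1\leq\dots\leq k_l$ be the numbers $\overline{\kappa_j}$ in increasing order.
Thus $\La=\La_{k_1}+\dots+\La_{k_l}$.

A \emph{word} is an element $\bi=(i_1,\dots,i_n)$ of $I^n$.
The symmetric group $\mathfrak S_n$, with simple transpositions $s_r$, permutes the letters of words.
The \emph{quiver Hecke algebra} $\R_n$ is generated by orthogonal idempotents $e(\bi)$, for $\bi\in I^n$, whose sum is $1$, together with $x_1,\dots,x_n$ and $\psi_1,\dots,\psi_{n-1}$.
The $x_r$ commute with each other and with the $e(\bi)$.
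We have $\psi_re(\bi)=e(s_r\bi)\psi_r$, and $\psi_r$ commutes with $x_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$.
Writing $(i,j)=(i_r,i_{r+1})$, the remaining relations are
\begin{gather}
(\psi_rx_{r+1}-x_r\psi_r)e(\bi)=(x_{r+1}\psi_r-\psi_rx_r)e(\bi)=\delta_{ij}e(\bi),\label{dot}\\[1ex]
\psi_r^2e(\bi)=
\begin{cases}
0&\text{if }i=j,\\
(x_r^{d_j}+x_{r+1}^{d_i})e(\bi)&\text{if $i$ and $j$ are neighbours},\\
e(\bi)&\text{if $i$ and $j$ are distant},
\end{cases}\label{quad}\\[1ex]
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=
\begin{cases}
(x_r+x_{r+2})e(\bi)&\text{if $i_{r+2}=i$ and $a_{ij}=-2$},\\
e(\bi)&\text{if $i_{r+2}=i$ and $a_{ij}=-1$},\\
0&\text{otherwise}.
\end{cases}\label{braid}
\end{gather}
When $\ell=\infty$, one applies this presentation to each $\mathfrak S_n$-orbit of words and takes the direct sum.
The \emph{cyclotomic quiver Hecke algebra} $\R^\La_n$ is obtained by also imposing
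\begin{equation}\label{cyc}
x_1^{\langle\La,\alpha^\vee_{i_1}\rangle}e(\bi)=0\qquad(\bi\in I^n).
\end{equation}

\subsection{The basis theorem and induced modules}

For each $w\in\mathfrak S_n$ choose any reduced expression $w=s_{r_1}\cdots s_{r_t}$, and set $\psi_w=\psi_{r_1}\cdots\psi_{r_t}$.
The following theorem of Khovanov--Lauda and Rouquier is the only result that we quote.

\begin{thm}[{\cite{kl1,kl2}, \cite[Theorem~3.7]{rouq}}]\label{basis}
The elements $\psi_wx_1^{m_1}\cdots x_n^{m_n}e(\bi)$, for $w\in\mathfrak S_n$, $m_1,\dots,m_n\geq0$ and $\bi\in I^n$, form a basis of $\R_n$.
\end{thm}

Regard $\R_a\otimes\R_b$ as the subalgebra of $\R_{a+b}$ in which the generator $\psi_a$ is omitted.
Let $L$ be a one-dimensional module for this subalgebra on which $e(\bi)$ acts as $1$, and let $z$ span $1\otimes L$ in the induced module $\R_{a+b}\otimes_{\R_a\otimes\R_b}L$.
By Theorem~\ref{basis}, the induced module has a basis of vectors $\psi_wz$, where $w$ runs over the shortest representatives of $\mathfrak S_{a+b}/(\mathfrak S_a\times\mathfrak S_b)$.
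Explicitly, these are
\begin{equation}\label{shuffle}
z_\bp=\Psi_b\cdots\Psi_2\Psi_1z,\qquad\text{where }\Psi_t=\psi_{p_t}\psi_{p_t+1}\cdots\psi_{a+t-1},
\end{equation}
indexed by the sequences $\bp=(p_1<\dots<p_b)$ in $\{1,\dots,a+b\}$.
Here $\Psi_t=1$ if $p_t=a+t$.
We have $e(\bj)z_\bp=z_\bp$, where $\bj$ has the letters $i_{a+1},\dots,i_{a+b}$ in positions $p_1,\dots,p_b$, and the letters $i_1,\dots,i_a$, in order, in the other positions.
We call $\bj$ the \emph{word of} $z_\bp$.

\section{Semisimplicity of \texorpdfstring{$\R^\La_n$}{the cyclotomic quotient}}

Since $\R^\La_1\cong\bigoplus_{i\in I}\F[x]/(x^{\langle\La,\alpha_i^\vee\rangle})$, Theorem~\ref{main} is clear for $n=1$.
From now on let $n\geq2$.
We work with the following form of the two conditions.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $k_{j+1}-k_j\geq n$ for $1\leq j<l$.
\item\label{B} $n\leq2k_1+1$ and $n\leq2(\ell-k_l)+1$.
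\end{enumerate}
Together they are equivalent to (i) and (ii).
Indeed, \ref{B} is (ii), and (i) at $i=k_j$ gives \ref{A}.
Conversely, if \ref{A} holds then (i) can fail only if $\ell<\infty$ and the $n$ subscripts in some $\alpha_{i,n}^\vee$ include the run $k_l,\dots,\ell,0,\dots,k_1$.
By \ref{B}, this run has at least $n+1$ terms.

\subsection{The semisimple case}

The \emph{defect} of $\beta\in\mathsf Q^+$ is $\df\beta=(\La,\beta)-\frac12(\beta,\beta)$, as in~\cite{bk}.

\begin{lem}\label{defect}
Assume \ref{A} and \ref{B}.
Then $\df\beta\leq0$ for every $\beta\in\mathsf Q^+$ of height at most $n$.
\end{lem}

\begin{proof}
Write $\beta=\sum_ib_i\alpha_i$, and put $c_i=d_ib_i$ and $S(p,q)=\sum_{p<i\leq q}(c_i-c_{i-1})^2$.
Then
\[
(\La,\beta)=c_{k_1}+\dots+c_{k_l}\qquad\text{and}\qquad(\beta,\beta)=S(0,\ell).
\]
As $y^2\geq|y|$ for every integer $y$, the triangle inequality gives
\begin{equation}\label{triangle}
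S(p,q)\geq c_p+c_q-2c_t\qquad\text{whenever }p\leq t\leq q.
\end{equation}
The lemma follows by addition if we have
\[
S(0,k_1)\geq c_{k_1},\qquad S(k_j,k_{j+1})\geq c_{k_j}+c_{k_{j+1}}\quad(1\leq j<l),\qquad S(k_l,\ell)\geq c_{k_l}.
\]
By \ref{A}, the interval $[k_j,k_{j+1}]$ contains more than $n$ integers, so $c_t=0$ for one of them.
Thus \eqref{triangle} gives the middle inequalities.
When $\ell=\infty$ it also gives the last one, since $c_t=0$ for large $t$.

Since $c_0=2b_0$, the first inequality follows from \eqref{triangle} unless $c_t>b_0$ for all $0\leq t\leq k_1$.
In that event $b_0\geq1$ and $b_1,\dots,b_{k_1}\geq2$, where we use that $k_1<\ell$ by \ref{B}.
As $n\leq2k_1+1$, this forces $\beta=\alpha_0+2\alpha_1+\dots+2\alpha_{k_1}$.
For this $\beta$ we have $(\La,\beta)=2$ and $(\beta,\beta)=4$, so the lemma holds directly.
When $\ell<\infty$, the last inequality is handled symmetrically.
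\end{proof}

For a word $\bi$, set $N_r(\bi)=\langle\La-\alpha_{i_1}-\dots-\alpha_{i_{r-1}},\alpha^\vee_{i_r}\rangle$.
Adding one simple root at a time, we find that
\begin{equation}\label{telescope}
\df(\alpha_{i_1}+\dots+\alpha_{i_r})=\sum_{t=1}^rd_{i_t}\bigl(N_t(\bi)-1\bigr).
\end{equation}

\begin{prop}\label{vanish}
Assume \ref{A} and \ref{B}, and let $1\leq r\leq n$.
Then $x_r=0$ in $\R^\La_n$, and $N_r(\bi)=1$ whenever $e(\bi)\neq0$ in $\R^\La_n$.
\end{prop}

\begin{proof}
We use induction on $r$.
Let $e(\bi)\neq0$ and put $N=N_r(\bi)$.
By \eqref{telescope}, Lemma~\ref{defect} and the induction hypothesis, $N\leq1$.
It is therefore enough to prove that
\begin{equation}\label{goal}
N\geq0\qquad\text{and}\qquad x_r^Ne(\bi)=0,
\end{equation}
for then $e(\bi)\neq0$ forces $N=1$ and $x_re(\bi)=0$.
For $r=1$ this is \eqref{cyc}, so let $r>1$.

We first observe that, for any word $\bj$,
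\begin{equation}\label{repeat}
e(\bj)=0\qquad\text{if $j_t=j_{t+1}$ for some $t<r$.}
\end{equation}
Indeed $x_t=0$, so \eqref{dot} reads $e(\bj)=x_{t+1}\psi_te(\bj)=\psi_tx_{t+1}e(\bj)$.
Hence $e(\bj)=x_{t+1}\psi_t^2x_{t+1}e(\bj)$, which is zero by \eqref{quad}.

In particular, the letters $i=i_r$ and $h=i_{r-1}$ are different.
Put
\[
N'=N_{r-1}(s_{r-1}\bi)=\langle\La,\alpha_i^\vee\rangle-\sum_{t\leq r-2}a_{i,i_t},\qquad\text{so that}\qquad N=N'-a_{ih}.
\]

\emph{Suppose that $N'\geq0$.}
Then $N\geq0$.
By induction, either $e(s_{r-1}\bi)=0$ or $N'=1$, and in both cases $x_{r-1}^{N'}e(s_{r-1}\bi)=0$.
Using \eqref{dot}, \eqref{quad} and $x_{r-1}=0$, we obtain
\[
0=\psi_{r-1}x_{r-1}^{N'}e(s_{r-1}\bi)\psi_{r-1}=x_r^{N'}\psi_{r-1}^2e(\bi)=x_r^{N'-a_{ih}}e(\bi)=x_r^Ne(\bi).
\]

\emph{Suppose that $N'<0$.}
Then $i_s=i$ for some $s\leq r-2$, and we take the largest such $s$.
Since $N_s(\bi)=1$, we have $N'=-1-\sum_{s<t\leq r-2}a_{i,i_t}$, and no term of the sum is positive.
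So $N'=-1$, and $i_{s+1},\dots,i_{r-2}$ are all distant from $i$.
Let $\bj$ be obtained from $\bi$ by moving $i_s$ past these letters, so that $(j_{r-2},j_{r-1},j_r)=(i,h,i)$.
By \eqref{quad},
\begin{equation}\label{slide}
e(\bi)=\psi_s\cdots\psi_{r-3}\,e(\bj)\,\psi_{r-3}\cdots\psi_s,
\end{equation}
the products being empty if $s=r-2$.
In particular $e(\bj)\neq0$.
On the other hand, \eqref{repeat} gives $\psi_{r-2}e(\bj)=\psi_{r-1}e(\bj)=0$.
So $h$ and $i$ are not distant, by \eqref{quad}, and hence $N=d_h-1\geq0$.
As $x_{r-2}=0$, the braid relation \eqref{braid} at $r-2$ now reads $0=x_r^Ne(\bj)$.
Since $x_r$ commutes with $\psi_s,\dots,\psi_{r-3}$, we deduce \eqref{goal} from \eqref{slide}.
\end{proof}

\begin{thm}\label{ss}
If \ref{A} and \ref{B} hold, then $\R^\La_n$ is semisimple.
\end{thm}

\begin{proof}
If $\psi_re(\bi)\neq0$, then $e(\bi)$ and $e(s_r\bi)$ are both non-zero, so Proposition~\ref{vanish} gives
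\[
a_{i_{r+1},i_r}=N_r(s_r\bi)-N_{r+1}(\bi)=0.
\]
Thus $\psi_re(\bi)=0$ unless $i_r$ and $i_{r+1}$ are distant.

Let $e(\bi)\neq0$.
Since all $x_r$ vanish, the left ideal $P=\R^\La_ne(\bi)$ is spanned by the elements $\psi_we(\bi)$, by Theorem~\ref{basis}.
If $\psi_we(\bi)\neq0$, then each factor of $\psi_w$ exchanges two distant letters.
By \eqref{quad} these exchanges can be undone, so $\psi_we(\bi)$ generates $P$.
Moreover $w$ keeps equal letters in their original order, so it is determined by the word $w\bi$.
Hence every non-zero space $e(\bj)P$ is one-dimensional and generates $P$.
A non-zero submodule of $P$ meets one of these spaces non-trivially, so $P$ is irreducible.

Finally, $N_r(\bi)=1$ forces $i_r$ to be some $k_j$ or a neighbour of an earlier letter, so only finitely many $e(\bi)$ are non-zero, even if $\ell=\infty$.
Therefore $\R^\La_n=\bigoplus_\bi\R^\La_ne(\bi)$ is a finite direct sum of irreducible modules.
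\end{proof}

\begin{rem}
The proof also yields the irreducible modules: they are the non-zero $\R^\La_ne(\bi)$, and each has a basis indexed by the words reached from $\bi$ by repeatedly exchanging consecutive distant letters.
They are type $C$ counterparts of the homogeneous modules of Kleshchev and Ram~\cite{kr}; see also~\cite{park}.
The condition that $N_r(\bi)=1$ for all $r$ is the one that defines Peterson's $\La$-minuscule Weyl group elements~\cite{stem}.
\end{rem}

\subsection{The non-semisimple case}

It remains to establish the converse of Theorem~\ref{ss}.

\begin{thm}\label{notss}
If \ref{A} or \ref{B} fails, then $\R^\La_n$ is not semisimple.
\end{thm}

All the modules in the proof come from \emph{walks}, by which we mean words of the form $(\overline{c+1},\overline{c+2},\dots,\overline{c+m})$ with $c\in\Z$.
In a walk $\bi$, consecutive letters are neighbours and are not both ends, and $i_r=i_{r+2}$ only if $i_{r+1}$ is an end.

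Given a walk $\bi$ of length $m$, we make $E(\bi)=\F[\ep]/(\ep^2)$ into an $\R_m$-module as follows.
The idempotent $e(\bi)$ acts as $1$.
The other idempotents, all $\psi_r$, and those $x_r$ for which $i_r$ is an end act as $0$.
The remaining $x_r$, taken in order, act as $\ep,-\ep,\ep,\dots$.
The only point to check is that the right-hand sides of \eqref{dot}--\eqref{braid} act as zero.
For \eqref{dot}, this holds because $i_r\neq i_{r+1}$.
In \eqref{quad}, both terms vanish if $i_r$ or $i_{r+1}$ is an end, and they cancel otherwise.
In \eqref{braid}, if $i_r=i_{r+2}$ then $i_{r+1}$ is an end, and $x_r$ cancels $x_{r+2}$.
We write $L(\bi)$ for the one-dimensional quotient $E(\bi)/\ep E(\bi)$, which is killed by all $x_r$ and $\psi_r$.

\begin{lem}\label{degenerate}
If some $k_j$ is an end, or if $k_j=k_{j+1}$ for some $j$, then $\R^\La_n$ is not semisimple.
\end{lem}

\begin{proof}
Let $\bi$ be a walk of length $n$ with $i_1=k_j$.
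Then $E(\bi)$ satisfies \eqref{cyc}, because $x_1$ acts as zero in the first case and $x_1^2$ does in the second.
As $n\geq2$, some $x_r$ acts as $\ep$, so the submodule $\ep E(\bi)$ has no complement.
\end{proof}

\begin{lem}\label{induced}
Let $\bi$ be a walk of length $a+b$, where $a,b\geq1$, such that $i_{a+1}\notin\{i_1,\dots,i_a\}$.
Then the $\R_{a+b}$-module
\[
M=M(\bi,a):=\R_{a+b}\otimes_{\R_a\otimes\R_b}L(\bi)
\]
is not semisimple.
Moreover $x_1M=0$, and the word of each $z_\bp$ begins with $i_1$ or $i_{a+1}$.
\end{lem}

\begin{proof}
We use the basis \eqref{shuffle}, from which the last assertion is clear.
If $z_\bp$ has word $\bi$, then $i_{p_1}=i_{a+1}$, so $p_1=a+1$ and $z_\bp=z$.
Thus $e(\bi)M=\F z$.
Since $L(\bi)$ is an $\R_{a+b}$-module, there is a surjection $M\to L(\bi)$.
A complement to its kernel would be isomorphic to $L(\bi)$, and hence equal to $\F z$.
This is impossible, as $z$ generates $M$ and $\dim M=\binom{a+b}{a}>1$.

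If $p_1>1$, then $x_1$ commutes with every $\Psi_t$, so it kills $z_\bp$.
If $p_1=1$, then $x_1$ commutes with $\Psi_2,\dots,\Psi_b$.
In this case \eqref{dot} gives $x_1\Psi_1z=\Psi_1x_{a+1}z=0$, because $i_{a+1}$ differs from $i_1,\dots,i_a$.
\end{proof}

\begin{lem}\label{Afails}
If $0<k_{j+1}-k_j<n$ for some $j$, then $\R^\La_n$ is not semisimple.
\end{lem}

\begin{proof}
Apply Lemma~\ref{induced} to the walk $\bi=(k_j,k_j+1,\dots)$ of length $n$, with $a=k_{j+1}-k_j$.
Since $i_1=k_j$ and $i_{a+1}=k_{j+1}$, the module $M(\bi,a)$ satisfies \eqref{cyc}.
\end{proof}

For the last case we attach one more letter to the front of an induced module.
The result plays the role of the hook Specht module in~\cite[\S3.2]{speyer}.

\begin{lem}\label{Bfails}
If $k=k_1$ is not an end and $n\geq2k+2$, then $\R^\La_n$ is not semisimple.
\end{lem}

\begin{proof}
Put $a=2k\geq2$, and consider the walk
\[
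\bi=(k-1,\dots,1,0,1,\dots,k,k+1,\dots)
\]
of length $n-1$, given by $i_r=\overline{r-k}$.
The letters $k$ and $k+1$ first occur in positions $a$ and $a+1$, so Lemma~\ref{induced} applies to $M=M(\bi,a)$.

Number the positions for $\R_n$ as $0,1,\dots,n-1$.
We extend the action of $\R_{n-1}$ on $M$ by letting $x_0$ and $\psi_0$ act as zero, and $e(j_0,j_1,\dots,j_{n-1})$ as $\delta_{j_0,k}\,e(j_1,\dots,j_{n-1})$.
This does not change the submodules of $M$, and the cyclotomic relation, which now concerns $x_0$, holds.
So it suffices to check that we have defined an $\R_n$-module.
This amounts to showing that the right-hand sides of \eqref{dot}--\eqref{braid} for $r=0$ kill each basis vector $z_\bp$.

Let $(k,j_1,j_2,\dots)$ be the extended word of $z_\bp$.
By Lemma~\ref{induced}, $j_1=k\pm1$ and $x_1z_\bp=0$, which disposes of \eqref{dot} and \eqref{quad}.
For \eqref{braid} we may assume that $j_2=k$.
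Then $j_2$ is neither $i_1$ nor $i_{a+1}$, so either $p_1>2$ or $(p_1,p_2)=(1,2)$.

If $p_1>2$, then $i_2=k$, so $k=1$ and $j_1=0$.
The right-hand side of \eqref{braid} is therefore $x_0+x_2$.
It kills $z_\bp$, because $x_2$ commutes with every $\Psi_t$.

If $(p_1,p_2)=(1,2)$, then $i_{a+2}=k=i_a$, so $j_1=i_{a+1}$ is an end and the right-hand side is again $x_0+x_2$.
As $x_2$ commutes with $\Psi_t$ for $t\geq3$, it is enough to show that $x_2\Psi_2y=0$, where $y=\Psi_1z=\psi_1\cdots\psi_az$.
The product $\Psi_2=\psi_2\cdots\psi_{a+1}$ moves the letter $i_{a+2}=k$ past $i_a,\dots,i_1$, of which only $i_a$ equals $k$.
Since $x_{a+2}y=0$, relation \eqref{dot} gives
\[
x_2\Psi_2y=\psi_2\cdots\psi_a(\psi_{a+1}x_{a+2}-1)y=-\psi_2\cdots\psi_ay.
\]
This is zero: as $i_{a-1}\neq i_{a+1}$ and $\psi_{a-1}z=0$, relation \eqref{braid} gives
\[
\psi_ay=\psi_1\cdots\psi_{a-2}\,\psi_a\psi_{a-1}\psi_az=\psi_1\cdots\psi_{a-2}\,\psi_{a-1}\psi_a\psi_{a-1}z=0.\qedhere
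\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notss}]
By Lemma~\ref{degenerate}, we may assume that $0<k_1<\dots<k_l<\ell$.
If \ref{A} fails, then Lemma~\ref{Afails} applies.
If the first inequality in \ref{B} fails, then Lemma~\ref{Bfails} applies.
The second can fail only when $\ell<\infty$, and then the relabelling $i\mapsto\ell-i$, which preserves the relations of $\R_n$, turns it into the first.
\end{proof}

Theorems~\ref{ss} and~\ref{notss} together give Theorem~\ref{main}.

\end{document}
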